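\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\subjclass{58E20, 53A10.}

\begin{document}

\title[A Bernstein theorem via truncated Jacobi fields]
{A Bernstein theorem for minimal hypersurfaces via truncated Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Yang's Bernstein theorem for minimal hypersurfaces whose Gauss image omits a half-equator. Truncating the logarithm of a Jacobi field produces a subharmonic function, which the mean value inequality controls. This gives a Liouville theorem for longitude functions, and two applications of it show that the Gauss map is constant. The proof uses no Harnack inequality and no curvature estimate, and it relaxes the growth condition from $o(\log\log R)$ to $O(\log R)$.
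\end{abstract}

\maketitle

\section{Introduction}

Many Bernstein theorems in high dimensions come from convexity in the sphere. The Gauss map $\gamma$ of a minimal hypersurface $M^m\subset\R^{m+1}$ is harmonic \cite{r-v}, so it pulls convex functions back to subharmonic ones. The model case is the open hemisphere, which contains the Gauss image of a graph. Moser \cite{m2} proved that an entire minimal graph of bounded slope is a hyperplane. Bombieri--Giusti \cite{b-g} required bounds on only $m-1$ partial derivatives, and Ecker--Huisken \cite{e-h} allowed the slope to grow sublinearly.

Larger subsets of the sphere are described in terms of
\[
S^{m-2}=\{x\in S^m:x_1=x_2=0\},\qquad
\overline S_+^{m-1}=\{x\in S^m:x_1\ge0,\ x_2=0\}.
\]
Solomon \cite{so1} treated area-minimizing hypersurfaces with vanishing first Betti number whose Gauss image omits a neighborhood of $S^{m-2}$. Jost--Xin--Yang \cite{jxy} proved that a complete embedded minimal hypersurface is a hyperplane if it has Euclidean volume growth, satisfies a Neumann--Poincar\'e inequality on all extrinsic balls, and has Gauss image omitting a neighborhood of the half-equator $\overline S_+^{m-1}$. Ding \cite{d} later removed the Poincar\'e inequality from this statement.

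Yang \cite[Theorem 1.1]{y} went in another direction. In that theorem the Poincar\'e inequality is assumed only on the extrinsic balls $B_R$ about one point, and the Gauss image must omit $\overline S_+^{m-1}$ but may accumulate on it, provided that
\begin{equation}\label{yang}
\sup_{B_R}d(\gamma,S^{m-2})^{-1}=o(\log\log R).
\end{equation}
Here $d$ is the spherical distance. The proof writes $\gamma_1+i\gamma_2=re^{i\theta}$ and studies the equation $\operatorname{div}(r^2\nabla\theta)=0$ for the longitude $\theta$ (see also \cite{so2}). A Harnack inequality of Moser--Bombieri--Giusti type, with sharp dependence on the ellipticity ratio, shrinks the Gauss image into a hemisphere. Flatness then follows from the Ecker--Huisken curvature estimate, which rests on Simons' identity. We know of no other proof.

This raises two questions. Can the two analytic tools, the Harnack inequality and the curvature estimate, be avoided? And is the double logarithm needed?

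We avoid both tools, and one logarithm disappears as a result. In place of the weighted equation for $\theta$ we use the Jacobi field $r\sin(\theta-a)$, truncated at a height below $\inf r$. It yields a subharmonic function for the Laplacian of $M$ itself, so no ellipticity ratio appears. The oscillation of $\theta$ then drops at each scale by a multiple of $\inf r$, where the gain in \cite{y} is of order $\exp(-C/\inf r)$, and $\theta$ turns out to be constant. The same argument, applied to the longitudes in the remaining directions, shows that $\gamma$ is constant.

Throughout, $X:M^m\to\R^{m+1}$, $m\ge2$, is a complete connected minimal immersion with unit normal field $\gamma$. We fix $y_0\in M$ and write
\[
B_R(y)=\{y'\in M:|X(y')-X(y)|<R\},\quad B_R=B_R(y_0),\quad V(R)=\Vol(B_R).
\]
Let $\omega_m$ be the volume of the unit ball of $\R^m$, and let $\bar v_R$ be the mean of $v$ over $B_R$. Euclidean volume growth and the Neumann--Poincar\'e inequality are used in the following form: there are constants $D,P$ such that, for all $R\ge1$ and $v\in C^\infty(B_R)$,
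\begin{gather}
V(R)\le D\,\omega_mR^m,\label{V}\\
\int_{B_R}|v-\bar v_R|^2\le PR^2\int_{B_R}|\nabla v|^2.\label{P}
\end{gather}

\begin{thm}\label{main}
Let $M^m$ be a complete connected minimal hypersurface in $\R^{m+1}$ satisfying \eqref{V} and \eqref{P}. Suppose that $\gamma(M)\subset S^m\setminus\overline S_+^{m-1}$ and
\begin{equation}\label{growth}
\sum_{k=1}^\infty\ \inf_{B_{4^k}}d(\gamma,S^{m-2})=\infty.
\end{equation}
Then $M$ is an affine hyperplane.
\end{thm}

If $\sup_{B_R}d(\gamma,S^{m-2})^{-1}=O(\log R)$, then the $k$-th term of \eqref{growth} is at least a positive constant times $1/k$. In particular \eqref{yang} implies \eqref{growth}, so Theorem \ref{main} contains Yang's theorem. Embeddedness is not needed. Unlike \cite{d}, we keep the Poincar\'e inequality, and we do not know whether \eqref{growth} is optimal.

The longitude function, and the plan of reducing its oscillation from scale to scale, are taken from \cite{y}. The estimate in Section \ref{s3} is Moser's logarithmic argument \cite{m1}. Our contribution is the truncation in Section \ref{s2} and the second use of the Liouville theorem in Section \ref{s5}. Apart from the Jacobi equation, the proof needs only two standard facts about minimal hypersurfaces, both proved in the Appendix.

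\section{Longitude functions and truncated Jacobi fields}\label{s2}

Let $(\cdot,\cdot)$ denote the Euclidean inner product and $A$ the second fundamental form of $M$. For every fixed $\xi\in\R^{m+1}$, the function $w=(\gamma,\xi)$ satisfies the Jacobi equation
\begin{equation}\label{jacobi}
\Delta w=-|A|^2w,
\end{equation}
which expresses the harmonicity of $\gamma$ \cite{r-v}.

We call a smooth function $\theta:M\to\R$ a \emph{longitude function} with \emph{radius} $r$ if $r>0$ on $M$ and
\[
(\gamma,\varepsilon)=r\cos\theta,\qquad(\gamma,\varepsilon')=r\sin\theta
\]
for some fixed orthonormal vectors $\varepsilon,\varepsilon'$. Then $r\le1$, and $-\theta$ is also a longitude function with radius $r$. For every constant $a$, the function
\[
w=r\sin(\theta-a)=(\gamma,\ \cos a\,\varepsilon'-\sin a\,\varepsilon)
\]
solves \eqref{jacobi}.

\begin{pro}\label{p1}
Let $\theta$ be a longitude function with radius $r$, and let $a\in\R$ and $\rho,\delta\in(0,1]$. Suppose that $\theta>a$ and $r\ge\rho$ on an open set $U\subset M$. Then there is a smooth function $f\ge0$ on $U$ such that
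\begin{enumerate}
\item[(i)] $\Delta f\ge|\nabla f|^2$;
\item[(ii)] $f=0$ wherever $\theta>a+\delta$;
\item[(iii)] $\theta-a\ge e^{-f-1}\rho\sin\delta$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a smooth convex function $\psi$ on $\R$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. Then $0\le\psi'\le1$ and $\psi(t)\ge\max\{t-1,0\}$. Cover $U$ by the open sets
\[
U_1=U\cap\{\theta<a+\tfrac\pi2\},\qquad U_2=U\cap\{\theta>a+\delta\}.
\]
On $U_1$ we have $w=r\sin(\theta-a)>0$, and we put $g=\log(\rho\sin\delta)-\log w$. Define
\[
f=\psi(g)\ \text{ on }U_1,\qquad f=0\ \text{ on }U_2.
\]
On $U_1\cap U_2$ we have $w\ge\rho\sin\delta$, so $g\le0$ and the two definitions agree. Thus $f$ is smooth and nonnegative, and (ii) holds.

On $U_2$, (i) is trivial. On $U_1$, \eqref{jacobi} gives $\Delta g=|A|^2+|\nabla g|^2$, and so
\[
\Delta f=\psi'(g)\Delta g+\psi''(g)|\nabla g|^2\ge\psi'(g)^2|\nabla g|^2=|\nabla f|^2.
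\]
Finally, on $U_1$ we have $\theta-a\ge w=e^{-g}\rho\sin\delta$ and $g\le f+1$, which gives (iii). Outside $U_1$, (iii) holds because $\theta-a\ge\pi/2>1$.
\end{proof}

\begin{rem}
In the plane of $\varepsilon,\varepsilon'$, the omitted disk $\{r<\rho\}$ cuts the strip $\{0<w<\rho\sin\delta\}$ into two pieces. We keep one piece and discard the other, which is why the range of $\theta$ may be longer than $\pi$. The same geometry lies behind the convex functions of \cite{jxy}, built from $\theta+\arcsin(c/r)$, whose level sets are also half-lines in this plane.
\end{rem}

\section{An upper bound for subharmonic functions}\label{s3}

From now on we assume \eqref{V}. We use the following two facts (see the Appendix). First, every $B_R$ has compact closure in $M$. Second, every smooth subharmonic function $f\ge0$ on $B_R(y)$ satisfies the mean value inequality
\begin{equation}\label{mv}
f(y)\le\frac1{\omega_mR^m}\int_{B_R(y)}f.
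\end{equation}

\begin{pro}\label{p2}
Assume \eqref{V} and \eqref{P}, and let $R\ge1$. Let $f\ge0$ be smooth on $B_{4R}$ with $\Delta f\ge|\nabla f|^2$. If $f$ vanishes on a subset of $B_{2R}$ of volume at least $\frac12V(2R)$, then
\[
f\le K:=4^{m+1}D\sqrt P\qquad\text{on }B_R.
\]
\end{pro}

\begin{proof}
Take a Lipschitz function $\eta$ with $\eta=1$ on $B_{2R}$, $\eta=0$ outside $B_{3R}$, and $|\nabla\eta|\le1/R$. Then
\[
\int\eta^2|\nabla f|^2\le\int\eta^2\Delta f=-2\int\eta\langle\nabla\eta,\nabla f\rangle
\le\frac12\int\eta^2|\nabla f|^2+2\int|\nabla\eta|^2,
\]
and hence
\begin{equation}\label{energy}
\int_{B_{2R}}|\nabla f|^2\le4R^{-2}V(4R).
\end{equation}
For any constant $c$, the function $|f-c|-f$ equals $|c|$ where $f=0$, and is at least $-|c|$ everywhere. Since $f$ vanishes on at least half of $B_{2R}$,
\begin{equation}\label{median}
\int_{B_{2R}}f\le\int_{B_{2R}}|f-c|.
\end{equation}
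Choose $c=\bar f_{2R}$. The Cauchy--Schwarz inequality, \eqref{P} and \eqref{energy} give
\[
\int_{B_{2R}}f\le V(2R)^{1/2}\Big(4PR^2\int_{B_{2R}}|\nabla f|^2\Big)^{1/2}
\le4\sqrt P\,V(4R)\le K\omega_mR^m.
\]
If $y\in B_R$, then $B_R(y)\subset B_{2R}$, so $f(y)\le K$ by \eqref{mv}.
\end{proof}

\section{Liouville property of longitude functions}\label{s4}

\begin{thm}\label{liouville}
Assume \eqref{V} and \eqref{P}. A bounded longitude function $\theta$ is constant if its radius satisfies
\begin{equation}\label{sum}
\sum_{k=1}^\infty\ \inf_{B_{4^k}}r=\infty.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\theta$ is not constant. Then there are $\delta\in(0,1]$ and $k_0\ge1$ such that $\osc_{B_R}\theta\ge2\delta$ for all $R\ge4^{k_0}$. Fix such an $R$ and put
\[
\alpha=\inf_{B_{4R}}\theta,\qquad\beta=\sup_{B_{4R}}\theta,\qquad\rho=\inf_{B_{4R}}r>0.
\]
Since $\beta-\alpha\ge2\delta$, every point satisfies $\theta\ge\alpha+\delta$ or $\theta\le\beta-\delta$. One of these inequalities therefore holds on at least half of $B_{2R}$. Replacing $\theta$ by $-\theta$ changes neither $r$ nor any oscillation, so we may assume that it is the first.

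For $a<\alpha$, let $f$ be the function given by Proposition \ref{p1} on $U=B_{4R}$. By (i), (ii) and Proposition \ref{p2}, $f\le K$ on $B_R$. By (iii),
\[
\theta\ge a+e^{-K-1}\rho\sin\delta\qquad\text{on }B_R.
\]
Letting $a\to\alpha$ and using $\theta\le\beta$ on $B_R$, we obtain
\[
\osc_{B_{4R}}\theta-\osc_{B_R}\theta\ge e^{-K-1}\sin\delta\,\inf_{B_{4R}}r.
\]
Summing over $R=4^k$, $k\ge k_0$, gives
\[
e^{-K-1}\sin\delta\sum_{k>k_0}\ \inf_{B_{4^k}}r\le\osc_M\theta<\infty,
\]
which contradicts \eqref{sum}.
\end{proof}

\section{Bernstein theorems for minimal hypersurfaces}\label{s5}

Once one longitude function is constant, the Gauss image lies in an open hemisphere. Every other direction then provides a bounded longitude function, and its radius is no smaller.

\begin{thm}\label{bern}
Assume \eqref{V} and \eqref{P}. If $M$ carries a bounded longitude function whose radius satisfies \eqref{sum}, then $M$ is an affine hyperplane.
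\end{thm}

\begin{proof}
By Theorem \ref{liouville}, the longitude function is a constant $\theta_0$. The unit vector $\xi=\cos\theta_0\,\varepsilon+\sin\theta_0\,\varepsilon'$ then satisfies $(\gamma,\xi)=r>0$. Complete $\xi$ to an orthonormal basis $\xi,\xi_1,\dots,\xi_m$. For each $j$,
\[
\theta_j=\arctan\frac{(\gamma,\xi_j)}{(\gamma,\xi)}
\]
is a bounded longitude function for the pair $\xi,\xi_j$, with radius
\[
r_j=\big(r^2+(\gamma,\xi_j)^2\big)^{1/2}\ge r.
\]
So $r_j$ satisfies \eqref{sum}, and $\theta_j$ is constant by Theorem \ref{liouville}. Thus $\gamma/r=\xi+\sum_j\tan\theta_j\,\xi_j$ is constant, and so is the unit vector $\gamma$. Being complete and connected, $M$ is a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\gamma$ omits $\overline S_+^{m-1}$, the function $\gamma_1+i\gamma_2$ omits the ray $[0,\infty)$. Hence $\gamma_1+i\gamma_2=re^{i\theta}$ with $r>0$ and $\theta:M\to(0,2\pi)$ smooth. Moreover $d(\gamma,S^{m-2})=\arcsin r\le\frac\pi2r$, so \eqref{growth} implies \eqref{sum}. Now apply Theorem \ref{bern}.
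\end{proof}

\begin{rem}
Applying a Liouville theorem to each slope is how Moser \cite{m2} treats graphs of bounded gradient. Here the slopes $\tan\theta_j$ are not known in advance to be bounded, but the angles $\theta_j$ are.
\end{rem}

The argument also applies to entire graphs. The next result improves the corresponding corollary in \cite[Section 5]{y}, where the bound is a small multiple of a double logarithm. It is the only place where we quote a further theorem.

\begin{cor}
Let $u$ be an entire solution of the minimal surface equation on $\R^m$. If, for some constant $C$,
\[
\Big(\sum_{i=1}^{m-1}(D_iu)^2\Big)^{1/2}\le C\log(2+|x|^2+u^2)\qquad\text{on }\R^m,
\]
then $u$ is affine.
\end{cor}

\begin{proof}
The graph $M$ of $u$ is a boundary of least area. Therefore it satisfies \eqref{V}, and by Bombieri--Giusti \cite{b-g} there are $\lambda\ge1$ and $C_1$, depending only on $m$, such that
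\[
\min_{c\in\R}\Big(\int_{B_R}|v-c|^{\frac m{m-1}}\Big)^{\frac{m-1}m}\le C_1\int_{B_{\lambda R}}|\nabla v|
\]
for all $R>0$ and all smooth $v$. This can replace \eqref{P} in Proposition \ref{p2} if $f$ is defined on $B_{4\lambda R}$. Indeed, \eqref{median}, H\"older's inequality and \eqref{energy} at radius $\lambda R$ give
\[
\int_{B_{2R}}f\le C_1V(2R)^{1/m}\int_{B_{2\lambda R}}|\nabla f|\le C_2R^m
\]
with $C_2=C_2(m)$, and \eqref{mv} again bounds $f$ on $B_R$. So Theorems \ref{liouville} and \ref{bern} hold for $M$, by the same proofs, with the ratio $4$ replaced by $4\lambda$.

Now $\gamma=(-Du,1)/\sqrt{1+|Du|^2}$, so $\theta=-\arctan D_mu$ is a bounded longitude function. Its radius satisfies
\[
r^{-2}=\frac{1+|Du|^2}{1+(D_mu)^2}\le1+\sum_{i=1}^{m-1}(D_iu)^2.
\]
Hence $\sup_{B_R}r^{-1}=O(\log R)$, and $\sum_k\inf_{B_{(4\lambda)^k}}r=\infty$.
\end{proof}

\section{Appendix}

For completeness we prove the two classical facts used in Section \ref{s3}; compare \cite{m-s} and \cite[Corollary 1.17]{cm}. Fix $y\in M$, put $Z=X-X(y)$, and let $Z^T$ be its tangential part. Then $\nabla|Z|^2=2Z^T$, and minimality gives $\operatorname{div}Z^T=m$.

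\smallskip
\emph{Each $B_R$ has compact closure.} Let $s\ge|Z|$ be the intrinsic distance from $y$, and put $J(t)=\int(t-s)_+$. By completeness the integrand has compact support. For almost every $t$,
\[
mJ(t)=\int_{\{s<t\}}\langle\nabla s,Z^T\rangle\le\int_{\{s<t\}}s=tJ'(t)-J(t).
\]
So $t^{-m-1}J(t)$ is nondecreasing, and its limit at $0$ is $\omega_m/(m+1)$. Hence every intrinsic unit ball has volume at least $J(1)\ge\omega_m/(m+1)$. If $B_R$ were intrinsically unbounded, then $B_{R+1}$ would contain infinitely many disjoint intrinsic unit balls, contrary to \eqref{V}. The claim follows from the Hopf--Rinow theorem.

\smallskip
\emph{The mean value inequality \eqref{mv}.} For $0<t<R$ put $q=(t^2-|Z|^2)_+$ and
\[
I(t)=\int_{B_t(y)}f,\qquad H(t)=\int fq=\int_0^t2\tau I(\tau)\,d\tau.
\]
The function $q^2$ is $C^{1,1}$ with compact support in $B_R(y)$, and on $B_t(y)$,
\[
\Delta q^2=-4mq+8|Z^T|^2\le8t^2-4(m+2)q.
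\]
Since $\int f\Delta q^2=\int q^2\Delta f\ge0$, we get $(m+2)H(t)\le2t^2I(t)$. The right side equals $tH'(t)$ almost everywhere, so $t^{-m-2}H(t)$ is nondecreasing. Its limit at $0$ is at least $2\omega_mf(y)/(m+2)$. Therefore
\[
2t^2I(t)\ge(m+2)H(t)\ge2\omega_mf(y)\,t^{m+2},
\]
and \eqref{mv} follows on letting $t\to R$.

\end{document}
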